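\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\uH}{\underline{\mathrm{H}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\title{The Hodge Numbers of the Singular Cohomology Ring of a Matroid}
\author{Claude}
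\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every loopless matroid, exactly which Hodge numbers of its singular cohomology ring are non-zero. This replaces Binder's vanishing theorem by a necessary and sufficient condition, which counts parallel classes along chains of flats. We also extend Binder's recursion for the Hodge numbers from uniform matroids to all matroids, in terms of an explicit complex built from bases. The first homology group of this complex comes from the Tutte group, and consequently the Hodge numbers are not valuative. Finally, we disprove the real-rootedness conjecture of Binder and Vecchi.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a loopless matroid of rank $r\geq1$ on a set $E$ of size $n$, and let $X_{\Sigma_M}$ be the toric variety of its Bergman fan. Binder \cite{B1} introduced the \textit{singular cohomology ring} $H^\bullet(X_{\Sigma_M})$ as an extension of the Chow ring $A^\bullet(M)$ studied in \cite{FY,AHK}. Only even weights occur in this ring, and we index its Hodge numbers by
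\[
b_{i,q}(M):=\dim \Gr^W_{2i+2q}H^{i+2q}(X_{\Sigma_M},\mathbb{Q}).
\]
This is the entry in column $i$ and row $q$ of the Betti diagram of the Stanley--Reisner ring of $\Sigma_M$ over the ring of global polynomial functions. We put
\[
\uH^i_M(x):=\sum_q b_{i,q}(M)\,x^q,\qquad P_M(t,x):=\sum_i \uH^i_M(x)\,t^i .
\]
Thus $\uH^0_M$ is the Chow polynomial, and $P_M(wx,x)$ is the Hodge--Poincar\'e polynomial of \cite{B1}.

The main theorem of \cite{B1}, Theorem 6.6 there, confines the non-zero entries to the rectangle $0\le i\le n-r$, $0\le q\le r-1$. It also identifies the corner $b_{n-r,r-1}$ with the M\"obius invariant $\mu(M)$. For uniform matroids much more is known: there is a recursion \cite{B1}, there are a basis and a Lefschetz property \cite{B2}, and each $\uH^i_M$ is real-rooted \cite{BV}. Binder and Vecchi conjecture that real-rootedness holds for every loopless matroid \cite[Conjecture 1.5]{BV}.

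\subsection{Main results}
For flats $F<G$, let $a(F,G)$ be the number of parallel classes of the minor $M^G_F=(M|G)/F$. For $0\le q\le r-1$, define
\[
c_q(M):=\min\Bigl\{\,\sum_{j=0}^{q}a(F_j,F_{j+1})\;:\;\emptyset=F_0<F_1<\dots<F_{q+1}=E\text{ flats}\Bigr\}.
\]
Our main theorem says that these numbers give the exact shape of the Betti diagram.

\begin{thm}\label{thm:support}
Let $M$ be a loopless matroid of rank $r$ on $n$ elements. Then
\[
b_{i,q}(M)\neq0\quad\Longleftrightarrow\quad 0\le q\le r-1\ \text{ and }\ 0\le i\le n-c_q(M).
\]
\end{thm}

Since $c_q(M)\ge r$, this contains Binder's vanishing theorem. Row $q$ reaches the edge of his rectangle if and only if some chain of $q$ proper non-empty flats cuts $M$ into minors with Boolean simplifications. The vanishing half of Theorem \ref{thm:support} also holds for the fans of all order filters and building sets (Corollary \ref{cor:otherFans}), although for those fans it need not be sharp. Binder's computation of the top weight extends to a range of weights (Corollary \ref{cor:pure}).

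Combining Theorem \ref{thm:support} with an estimate for one further entry, we obtain a counterexample to the conjecture of Binder and Vecchi.

\begin{thm}\label{thm:roots}
Let $s\ge3$ be a prime power, and let $M$ consist of the affine geometry $AG(3,s)$ and three non-collinear points at infinity. Then $\uH^{n-4}_M(x)$ is not real-rooted. For $s\ge4$, its coefficients are not log-concave.
\end{thm}

For $s=3$, this is a simple ternary matroid of rank $4$ on $30$ elements.

We next turn to the values of the Hodge numbers. The obstacle identified in \cite{B1} is that the long exact sequences of matroidal flips have non-zero boundary maps. We collect these maps into a finite complex $T(M)$, whose differential multiplies linear syzygies among basis monomials (Definition \ref{def:T}). Let $\tau_M(t,x)$ be the Poincar\'e polynomial of its homology. All polynomials attached to the empty matroid are understood to be $1$.

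\begin{thm}\label{thm:recursion}
For every loopless matroid $M$,
\[
P_M=\sum_{F}\tau_{M^F}\cdot\Bigl(1+\sum_{G>F}\frac{x-x^{\rk G-\rk F}}{1-x}\,P_{M_G}\Bigr),
\]
where $F$ and $G$ range over all flats of $M$.
\end{thm}

This is not a closed formula, since $\tau_M$ involves the ranks of linear maps. Our last theorem computes the whole column next to the Chow ring and shows what these ranks measure. Let $\mathsf{t}(M)$ be the rank of the Tutte group of Dress and Wenzel \cite{DW1}, and let
\[
\mathrm{D}_M(x):=\sum_{\emptyset=F_0<\dots<F_k=E}\ \prod_{j=1}^k\frac{x-x^{\rk F_j-\rk F_{j-1}}}{1-x}.
\]

\begin{thm}\label{thm:tutte}
For every loopless matroid $M$,
\[
\uH^1_M(x)=\sum_{F<G}\mathsf{t}(M^G_F)\;x^{\rk G-\rk F-1}\;\mathrm{D}_{M^F}(x)\;\uH^0_{M_G}(x).
\]
In particular, $b_{1,r-1}(M)=\mathsf{t}(M)$.
\end{thm}

It follows that no valuative invariant determines the Hodge numbers, and that every prime occurs in the torsion of some $H^\bullet(X_{\Sigma_M},\mathbb{Z})$ (Corollary \ref{cor:wild}).

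\subsection{Outline}
Section \ref{sec:background} fixes notation. In Section \ref{sec:simplicial}, we bound the Hodge numbers by the homology of certain subcomplexes of the order complex of flats. We study these subcomplexes in Section \ref{sec:vanishing} and prove Theorem \ref{thm:support}. Section \ref{sec:roots} proves Theorem \ref{thm:roots}. In Section \ref{sec:flips}, we lift matroidal flips to the level of chain complexes and prove Theorem \ref{thm:recursion}. Section \ref{sec:tutte} treats the Tutte group.

\section{Background and notation}\label{sec:background}

We work over an arbitrary field $\kk$. The statements of the introduction are the case $\kk=\mathbb{Q}$.

\subsection{Matroids}
Our reference is \cite{Ox}. Ground sets are linearly ordered, and $1$ denotes the least element of $E$. We write $M^F$ and $M_F$ for the restriction to and the contraction by a flat $F$. A chain $\cF=\{F_1<\dots<F_q\}$ of proper non-empty flats is extended by $F_0=\emptyset$ and $F_{q+1}=E$. Its \textit{blocks} are the sets $F_{j+1}\setminus F_j$. We have $r\le c_q(M)\le n$. Concatenating chains gives
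\begin{equation}\label{eq:subadditive}
c_{q_1+q_2+1}(M)\le c_{q_1}(M^F)+c_{q_2}(M_F)
\end{equation}
for each proper non-empty flat $F$.

\subsection{Order complexes}
The homology of a poset is that of its order complex, with $\rH_{-1}(\emptyset)=\kk$. Let $\Delta(M)$ be the order complex of the proper non-empty flats. Its reduced homology is concentrated in degree $r-2$ and has dimension $\mu(M)$. For a basis $B$, the flats $\cl(I)$ with $\emptyset\ne I\subsetneq B$ form a sphere, and the fundamental cycles $[B]$ of these spheres span the homology \cite{Bj}.

We will use the following standard gluing argument twice.

\begin{lem}\label{lem:glue}
Let $Y$ be an induced subposet of a finite poset $X$, and suppose that $\rH_{q-1}(X)\ne0$ and $\rH_{q-1}(Y)=0$. Then there are $F\in X\setminus Y$ and $q_1,q_2\ge0$ with $q_1+q_2+1=q$ such that
\[
\rH_{q_1-1}(Y_{<F})\ne0\quad\text{and}\quad\rH_{q_2-1}(X_{>F})\neq0 .
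\]
\end{lem}

\begin{proof}
Add the elements of $X\setminus Y$ one at a time, larger elements first. Adding $F$ attaches a cone over the join $Y_{<F}*X_{>F}$. By the long exact sequences of the successive pairs, one of these joins has $\rH_{q-2}\ne0$. Now apply the K\"unneth formula for joins.
\end{proof}

\subsection{Koszul homology}
Let $N=\kk^E/\kk e_E$, where $e_S=\sum_{a\in S}e_a$. Let $\theta_a$ be the coordinate functions on $\kk^E$, so that $N^\vee$ is spanned by the differences $\theta_a-\theta_b$. The Stanley--Reisner ring $\kk[\Sigma_M]$ has a variable $x_F$ for each proper non-empty flat, and $x_Fx_G=0$ for incomparable flats. Its Koszul complex is
\[
K(M)=\kk[\Sigma_M]\otimes\textstyle\bigwedge N^\vee,\qquad d=\sum_F x_F\,\iota_F,
\]
where $\iota_F$ is contraction with $e_F$. An element has \textit{bidegree} $(i,q)$ if its exterior degree is $i$ and its polynomial degree is $q$.

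We define $b_{i,q}(M)$ over $\kk$ as the dimension of the homology of $K(M)$ in bidegree $(i,q)$. Over $\mathbb{Q}$, this agrees with the definition in the introduction by \cite[Theorem 5.4]{We}. The same complex over $\mathbb{Z}$ computes the group $H^\bullet(X_{\Sigma_M},\mathbb{Z})$ \cite{Fr}.

\section{From Koszul homology to simplicial homology}\label{sec:simplicial}

For a chain $\cF$, let $\cF^\perp\subseteq N^\vee$ be the annihilator of the vectors $e_F$ with $F\in\cF$. It has dimension $n-1-|\cF|$. For $k\ge0$, define
\[
C^k_q:=\bigoplus_{|\cF|=q}\cF\otimes\textstyle\bigwedge^k\cF^\perp\ \subseteq\ \rC_{q-1}(\Delta(M))\otimes\bigwedge^kN^\vee .
\]
These spaces form a subcomplex $C^k_\bullet$ for the simplicial boundary map.

\begin{lem}\label{lem:dual}
Let $k=n-1-i-q$. Then $b_{i,q}(M)=\dim H_q(C^k_\bullet)$, and this is zero if $k<0$.
\end{lem}

\begin{proof}
Write $x_\cF=\prod_{F\in\cF}x_F$. The spaces $x_\cF\otimes\bigwedge\cF^\perp$ form a subcomplex of $K(M)$, the square-free Koszul complex of \cite[Lemma A.5]{B1}. Its inclusion is a quasi-isomorphism over any field. To see this, filter by the number of distinct variables in a monomial. The associated graded complex of $K(M)$ is the sum of the complexes $x_\cF\,\kk[x_F:F\in\cF]\otimes\bigwedge N^\vee$, with differentials $\sum_{F\in\cF}x_F\iota_F$. The vectors $e_F$ with $F\in\cF$ are independent, so this summand has homology $x_\cF\otimes\bigwedge\cF^\perp$.

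Fix a generator $\omega$ of $\bigwedge^{n-1}N^\vee$, and set $\omega_\cF=\iota_{F_1}\cdots\iota_{F_q}\omega$. The rule $\xi\wedge\zeta=\langle\xi,\zeta\rangle\,\omega_\cF$ defines a perfect pairing between $\bigwedge^i\cF^\perp$ and $\bigwedge^k\cF^\perp$. Suppose that $G\notin\cF$ is the $j$-th member of a chain $\cF\cup G$, and that $\zeta\in\bigwedge^k(\cF\cup G)^\perp$. Then
\[
\iota_G\xi\wedge\zeta=\iota_G(\xi\wedge\zeta)=(-1)^{j-1}\langle\xi,\zeta\rangle\,\omega_{\cF\cup G}.
\]
Hence $C^k_\bullet$ is dual to the part of the square-free complex with $i+q=n-1-k$.
\end{proof}

\begin{definition}
For $U\subseteq E\setminus 1$, let $\Delta_U(M)\subseteq\Delta(M)$ be the subcomplex of chains in which no block has its least element in $U$.
\end{definition}

\begin{lem}\label{lem:initial}
We have $b_{i,q}(M)\le\sum_U\dim\rH_{q-1}(\Delta_U(M))$, where $U$ ranges over the subsets of $E\setminus1$ of size $k=n-1-i-q$.
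\end{lem}

\begin{proof}
Identify $E$ with $\{1,\dots,n\}$, and order the monomials $\theta_U=\bigwedge_{u\in U}\theta_u$ by $\sum_{u\in U}2^u$. This order filters $C^k_\bullet$ by subcomplexes. Given $\cF$, let $m(u)$ be the least element of the block containing $u$. The elements $\theta_u-\theta_{m(u)}$ with $u\neq m(u)$ form a basis of $\cF^\perp$, and their $k$-fold products have distinct leading monomials. So $\theta_U$ is the leading monomial of an element of $\bigwedge^k\cF^\perp$ if and only if $U$ contains no least element of a block. The associated graded complex is therefore $\bigoplus_U\rC_{\bullet-1}(\Delta_U(M))$. Its homology bounds that of $C^k_\bullet$, and we conclude by Lemma \ref{lem:dual}.
\end{proof}

\section{The exact vanishing range}\label{sec:vanishing}

\subsection{Flats avoiding a set of points}
An \textit{extension of $M$ by $V$} will mean a loopless matroid $\widehat M$ on $E\sqcup V$, with $V\neq\emptyset$, such that $\widehat M|E=M$ and $E$ spans $\widehat M$. Given an extension, let $\cA(M,V)$ be the poset of non-empty flats of $M$ which span no element of $V$. All of these flats are proper.

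For $|V|=1$, these posets come from the geometric semilattices of Wachs and Walker \cite{WW}. The next lemma is in the spirit of the connectivity theorems of Baclawski \cite{Ba} and Abels--Abramenko \cite{AA}.

\begin{lem}\label{lem:avoid}
If $\rH_{q-1}(\cA(M,V))\ne0$, then $c_q(M)\le|V|+q$.
\end{lem}

\begin{proof}
We induct on the rank. Write $X=\cA(M,V)$. If $X$ is empty, as it is in rank one, then $q=0$ and every parallel class of $M$ spans an element of $V$. These elements are distinct, so $c_0(M)\le|V|$.

Otherwise, choose $b\in E$ with $\cl(b)\in X$, and let
\[
Y=\{F\in X:\cl(F\cup b)\in X\}.
\]
The relations $F\le\cl(F\cup b)\ge\cl(b)$ show that $Y$ is contractible. Take $F,q_1,q_2$ from Lemma \ref{lem:glue}. Since $F\notin Y$, we have $b\notin F$, and the set $V_1$ of elements of $V$ spanned by $F\cup b$ is non-empty.

The matroid $(\widehat M/b)|(F\cup V_1)$ is loopless, because no element of $F\cup V$ is parallel to $b$. It is spanned by $F$, and it restricts to $M^F$ because $F$ does not span $b$. It is therefore an extension of $M^F$, and for this extension
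\[
Y_{<F}=\cA(M^F,V_1).
\]
The matroid $\widehat M/F$ is loopless because $F\in X$, and the elements of $V_1$ are parallel to each other in it. Delete all but one of them. The result is an extension of $M_F$ by a set $V_2$ with $|V_1|+|V_2|=|V|+1$, and
\[
X_{>F}\cong\cA(M_F,V_2).
\]
By induction and \eqref{eq:subadditive}, $c_q(M)\le(|V_1|+q_1)+(|V_2|+q_2)=|V|+q$.
\end{proof}

\begin{prop}\label{prop:DeltaU}
If $\rH_{q-1}(\Delta_U(M))\neq0$, then $c_q(M)\le|U|+q+1$.
\end{prop}

\begin{proof}
We again induct on the rank. Write $F\prec G$ if $F<G$ and $\min(G\setminus F)\notin U$. This relation is transitive, and $\Delta_U(M)$ is the order complex of the poset $X=\{F:\emptyset\prec F\prec E\}$ under $\prec$.

Let $Y$ be the set of non-empty flats disjoint from $U\cup1$. Then $Y\subseteq X$, and $\prec$ agrees with inclusion on $Y$. Thus $Y=\cA(M,V)$, where $V$ consists of one parallel copy of each element of $U\cup1$. If $\rH_{q-1}(Y)\ne0$, we are done by Lemma \ref{lem:avoid}. This includes the case of rank one.

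Otherwise, take $F,q_1,q_2$ from Lemma \ref{lem:glue}. The order complex of $X_{\succ F}$ is $\Delta_{U\setminus F}(M_F)$. We claim that
\[
Y_{\prec F}=\cA(M^F,V')\quad\text{for an extension with }|V'|=|F\cap U|+1.
\]
If $1\in F$, then every $F'\in Y$ contained in $F$ satisfies $F'\prec F$. We may take $V'$ to consist of parallel copies of the elements of $(F\cap U)\cup1$.

If $1\notin F$, then $F$ meets $U$ because $F\notin Y$. Let $u=\min(F\cap U)$ and $J=\{j\in F:j<u\}$. The set $J$ is non-empty because $\emptyset\prec F$. A flat $F'\subseteq F$ disjoint from $U$ satisfies $F'\prec F$ if and only if $J\not\subseteq F'$. Add a point $v$ freely to the flat $\cl(J)$, so that a flat of $M^F$ spans $v$ exactly when it contains $J$. Then $v$ and parallel copies of the elements of $F\cap U$ form the required set $V'$.

Lemma \ref{lem:avoid}, the inductive hypothesis and \eqref{eq:subadditive} now give
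\[
c_q(M)\le(|F\cap U|+1+q_1)+(|U\setminus F|+q_2+1)=|U|+q+1.\qedhere
\]
\end{proof}

\subsection{Vanishing and non-vanishing}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Suppose that $b_{i,q}(M)\ne0$. By Lemma \ref{lem:initial}, $\rH_{q-1}(\Delta_U(M))\ne0$ for some $U$ of size $n-1-i-q$. Hence $q\le r-1$, and Proposition \ref{prop:DeltaU} gives $c_q(M)\le n-i$.

For the converse, we use cycles of the shape that appears for uniform matroids in \cite{B2}. Choose a chain $\cF$ attaining $c_q(M)$. Let $S\subseteq N^\vee$ be spanned by the $\theta_a-\theta_b$ such that $a$ and $b$ are parallel in one of the minors $M^{F_{j+1}}_{F_j}$. Then $\dim S=n-c_q(M)$. A flat $G$ comparable to every member of $\cF$ is a union of parallel classes of these minors, so $\iota_G$ vanishes on $\bigwedge S$. Therefore $x_\cF\otimes\xi$ is a cycle for every $\xi\in\bigwedge^iS$.

The projection $K(M)\to A^\bullet(M)\otimes\bigwedge N^\vee$ kills all boundaries. Moreover, $x_\cF$ is non-zero in the Chow ring over $\kk$. Indeed, it divides the monomial of a maximal chain, which the integral degree map of \cite[\S5]{AHK} sends to $1$. It follows that
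\[
b_{i,q}(M)\ge\binom{n-c_q(M)}{i}.\qedhere
\]
\end{proof}

\begin{example}
For the projective geometry $PG(r-1,s)$, convexity gives $c_q=\sum_{j=0}^q(s^{r_j}-1)/(s-1)$, where $r=r_0+\dots+r_q$ with parts as equal as possible. The six rows for $PG(5,2)$ thus end in columns $0,49,54,55,56,57$.
\end{example}

The case $k=0$ of the next corollary recovers $b_{n-r,r-1}(M)=\mu(M)$.

\begin{cor}\label{cor:pure}
Suppose that every flat of rank two contains at least $\lambda$ parallel classes, and let $f_q$ be the number of chains of $q$ proper non-empty flats. For $0\le k\le\lambda-2$, the cohomology of weight $2(n-1-k)$ is concentrated in degree $n+r-2-k$, and its dimension is
\[
\sum_{q=0}^{r-1}(-1)^{r-1-q}f_q\binom{n-1-q}{k}.
\]
\end{cor}

\begin{proof}
A chain with $q\le r-2$ members has a step $F_j<F_{j+1}$ of rank at least two. Choose two elements of $F_{j+1}$ that are independent in $M_{F_j}$. The parallel classes on the line they span in $M$ remain distinct in $M_{F_j}$, so $c_q(M)\ge q+\lambda$. By Theorem \ref{thm:support} and Lemma \ref{lem:dual}, $C^k_\bullet$ has homology only in degree $r-1$. The formula is its Euler characteristic.
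\end{proof}

\section{A counterexample to real-rootedness}\label{sec:roots}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
Let $H$ be the flat consisting of the three points at infinity, and abbreviate $b_q=b_{n-4,q}(M)$. We have $c_0(M)=n$, and the chain $\{H\}$ shows that $c_1(M)=4$. So $b_0=0$ and $b_1\ge1$ by Theorem \ref{thm:support}. Also,
\[
b_3=\mu(M)\ge\mu(AG(3,s))=(s-1)(s^2-1)(s^3-1).
\]
We will show that $b_2\le9s-2$. This gives $b_2^2<4b_1b_3$ for $s\ge3$ and $b_2^2<b_1b_3$ for $s\ge4$, which proves the theorem.

By Lemma \ref{lem:dual}, $b_2=\dim H_2(C^1_\bullet)$. Write $\lk F=\Delta(M^F)*\Delta(M_F)$ for the link of a vertex of $\Delta(M)$. Evaluating linear forms on the vectors $e_F$ with $F\in\cF$ gives an exact sequence of complexes
\[
0\to C^1_\bullet\to\rC_{\bullet-1}(\Delta(M))\otimes N^\vee\to\bigoplus_F\rC_{\bullet-2}(\lk F)\to0 .
\]
Since $\rH_1(\Delta(M))=0$, we get $b_2=\dim\coker\psi$, where
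\[
\psi\colon\rH_2(\Delta(M))\otimes N^\vee\to\bigoplus_F\rH_1(\lk F),\qquad c\otimes m\mapsto\bigl(m(e_F)\,c_F\bigr)_F,
\]
and $c_F$ is the link of the cycle $c$ at $F$. The summand $\rH_1(\lk F)$ has dimension $\mu(M^F)\mu(M_F)$. It is spanned by the classes $[B]_F=\pm[I]*[B\setminus I]$, where $B$ is a basis of $M$ containing a basis $I$ of $F$.

Fix such a pair $I\subsetneq B$, and suppose that $I\not\subseteq H$ or that $I=B\cap H$ is a singleton. For every $J$ with $I\subseteq J\subseteq B$, there is a point $v_J\in E$ whose homogeneous coordinates in the basis $B$ have support exactly $J$. This is clear when $J$ is a singleton. Otherwise $J\not\subseteq H$, and we can avoid the plane at infinity by varying one coordinate among its $s-1\ge2$ non-zero values. The linear form
\[
m=\sum_{I\subseteq J\subseteq B}(-1)^{|J\setminus I|}\,\theta_{v_J}\in N^\vee
\]
takes the value $1$ on $e_F$ and vanishes on $e_{\cl(I')}$ for every other $I'\subseteq B$. Hence $\psi([B]\otimes m)=[B]_F$.

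It follows that the image of $\psi$ contains every summand with $F\not\subseteq H$. It remains to bound the contributions of the seven non-empty flats in $H$. The summand of $H$ has dimension $1$. The summand of each of its three lines has dimension $\mu(U_{2,2})\mu(U_{2,s+1})=s$.

For a point $F$ of $H$, the simplification of $M_F$ is $AG(2,s)$ with two points at infinity. The bases with $B\cap H=F$ show that the image of $\psi$ contains the subspace $\rH_1(\Delta(AG(2,s)))$ of $\rH_1(\Delta(M_F))$. By deletion and contraction, this subspace has codimension $\mu(U_{2,s})+\mu(U_{2,s+1})=2s-1$. Altogether,
\[
b_2\le1+3s+3(2s-1)=9s-2.\qedhere
\]
\end{proof}

\section{A recursion for arbitrary matroids via matroidal flips}\label{sec:flips}

\subsection{Syzygies of bases}
Let $\Omega(M)=\kk[z_a:a\in E]\otimes\bigwedge N^\vee$, with the Koszul differential $d(\theta_a-\theta_b)=z_a-z_b$. We write $|\gamma|$ for the exterior degree of $\gamma$. The algebra map $\Omega(M)\to\kk[z]$ that sends every $z_a$ to $z$ and $N^\vee$ to zero is a quasi-isomorphism, so its kernel $\Omega_0(M)$ is acyclic. Let $I_M$ be the ideal generated by the basis monomials $z_B=\prod_{a\in B}z_a$.

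\begin{definition}\label{def:T}
Let $L(M)$ be the space of cycles of $\Omega_0(M)$ that lie in $\sum_Bz_B\otimes\bigwedge N^\vee$. For flats $F<G<H$, the union of a basis of $M^G_F$ and a basis of $M^H_G$ is a basis of $M^H_F$. So multiplication maps $L(M^G_F)\otimes L(M^H_G)$ to $L(M^H_F)$. Let $T(M)$ be the corresponding bar complex:
\begin{gather*}
T(M)=\bigoplus_{\emptyset=F_0<\dots<F_k=E}L(M^{F_1}_{F_0})\otimes\dots\otimes L(M^{F_k}_{F_{k-1}}),\\
\partial(\gamma_1|\cdots|\gamma_k)=\sum_{j=1}^{k-1}(-1)^{j+|\gamma_1|+\dots+|\gamma_j|}(\gamma_1|\cdots|\gamma_j\gamma_{j+1}|\cdots|\gamma_k).
\end{gather*}
We give $(\gamma_1|\cdots|\gamma_k)$ the bidegree $(k+\sum_j|\gamma_j|,\,r-k)$. The coefficient of $t^ix^q$ in $\tau_M$ is the dimension of the homology of $T(M)$ in bidegree $(i,q)$.
\end{definition}

To map $T(M)$ to a Koszul complex, we first replace $L(M)$ by a quasi-isomorphic complex. Let $Q(M)\subseteq\Omega_0(M)$ be spanned by all elements of polynomial degree less than $r-1$, together with the elements $\eta$ of polynomial degree $r-1$ such that $d\eta\in L(M)$. On $Q(M)$, write $d=d'+\delta$, where $\delta=0$ in degrees below $r-1$ and $d'=0$ in degree $r-1$. We regard $Q(M)$ as a complex under $d'$.

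\begin{lem}\label{lem:Q}
The following maps are quasi-isomorphisms:
\[
\delta\colon Q(M)\to L(M)\qquad\text{and}\qquad Q(M)\oplus\bigoplus_{p=0}^{r-1}\kk z_1^p\to\Omega(M)/I_M\Omega(M).
\]
\end{lem}

\begin{proof}
The first claim follows from the acyclicity of $\Omega_0(M)$. The second map is bijective in polynomial degrees below $r-1$, and in degree $r-1$ it is a bijection onto the cycles. So we need only show that its target has no homology in polynomial degrees $r$ and higher.

The ideal $I_M$ has a linear resolution \cite{HT}, so $\kk[z_a]/I_M$ has regularity $r-1$. This module is finite over $\kk[z_a-z_b]$. Regularity is computed by local cohomology \cite[Chapter 4]{Ei}, so it is also $r-1$ over this smaller ring. This is the required vanishing.
\end{proof}

In particular, over $\mathbb{Q}$, the graded dimension of $L(M)$ is given in terms of basis activity by \cite[Theorem 5.5]{B1}.

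\subsection{The complex of words}
A \textit{word} in $M$ consists of flats $\emptyset=F_0<\dots<F_k$ and letters $w_1,\dots,w_k$. Here $k\ge0$, and $F_k$ need not equal $E$. Each letter $w_j$ is one of the following:
\begin{enumerate}
\item a \textit{form}, meaning an element of $Q(M^{F_j}_{F_{j-1}})$;
\item a \textit{symbol} $\langle p\rangle$ of bidegree $(0,p)$, where $1\le p<\rk F_j-\rk F_{j-1}$.
\end{enumerate}
Let $W(M)$ be the space spanned by the words, which we take to be multilinear in the forms. The bidegree of a word is the sum of the bidegrees of its letters. Define
\[
D(w_1|\cdots|w_k)=\sum_j(-1)^{|w_1|+\dots+|w_{j-1}|}\Bigl[(\cdots|d'w_j|\cdots)+(\cdots|w_{j-1}\,\delta w_j|\cdots)\Bigr].
\]
The sum is over those $j$ for which $w_j$ is a form. The second term removes $F_{j-1}$ from the chain, and it is present only if $j\ge2$ and $w_{j-1}$ is also a form.

For consecutive forms $\eta$ and $\eta'$, the product $\eta\,\delta\eta'$ is a form on the merged interval, and
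\[
d'(\eta\,\delta\eta')=d'\eta\;\delta\eta',\qquad\delta(\eta\,\delta\eta')=\delta\eta\;\delta\eta',\qquad d'd'=\delta d'=0 .
\]
Both $d'$ and $\delta$ lower the exterior degree by one. So the terms of $D^2$ which differentiate two different letters cancel in pairs, and the remaining terms vanish. Thus $W(M)$ is a complex.

\begin{lem}\label{lem:words}
The Poincar\'e polynomial of the homology of $W(M)$ is
\begin{equation}\label{eq:words}
\sum\ \prod_{j=0}^{m}\tau_{M^{F_{j+1}}_{G_j}}\ \prod_{j=1}^m\frac{x-x^{\rk G_j-\rk F_j}}{1-x},
\end{equation}
summed over all $m\geq0$ and all flats $\emptyset=G_0\le F_1<G_1\le\dots\le F_m<G_m\le F_{m+1}$.
\end{lem}

\begin{proof}
The differential preserves the symbols of a word, the intervals $[F_j,G_j]$ that they occupy, and the last flat $F_{m+1}$. Fixing these data gives a direct summand of $W(M)$. This summand is the tensor product of the complexes of symbol-free words running from $G_j$ to $F_{j+1}$.

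Applying $\delta$ to every letter gives a chain map from such a factor to $T(M^{F_{j+1}}_{G_j})$, and this map preserves bidegrees. It is a quasi-isomorphism by Lemma \ref{lem:Q}, as one sees by filtering by the number of letters. The K\"unneth formula finishes the proof.
\end{proof}

\subsection{Comparison with the Koszul complex}
We use the matroidal flips of \cite{AHK}, as Binder does in \cite[\S6]{B1}. For an order filter $\cP$ of non-empty flats, possibly empty, let $R_\cP$ be the quotient of $\kk[y_a,x_F:a\in E,\ F\in\cP]$ by the monomials
\[
x_Fx_G\ \ (F,G\text{ incomparable}),\qquad y_ax_F\ \ (a\notin F),\qquad \prod_{a\in I}y_a\ \ (\cl(I)\in\cP).
\]
Put
\[
\ell_a=y_a+\sum_{F\ni a}x_F,\qquad h_G=\sum_{F\ge G}x_F\quad(G\in\cP),
\]
and let $K_\cP=R_\cP\otimes\bigwedge(\theta_a:a\in E)$ with $d\theta_a=\ell_a$.

If $\cP\ne\emptyset$, then $R_\cP$ is a polynomial ring in $\ell_1$ over the Stanley--Reisner ring of the fan $\Sigma_{M,\cP\setminus \{E\}}$. So $K_\cP$ is quasi-isomorphic to the Koszul complex of that fan. For the largest filter, it is quasi-isomorphic to $K(M)$.

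Let $W_\cP\subseteq W(M)$ be the subcomplex spanned by the words with $F_1,\dots,F_k\in\cP$. For $F<G$ with $G\in\cP$, the substitution $z_a\mapsto\ell_a-h_G$ defines a map of differential algebras $\ev_G\colon\Omega(M^G_F)\to K_\cP$. Define
\[
\Phi\colon W_\cP\to K_\cP
\]
by replacing each form $w_j$ with $\ev_{F_j}(w_j)$, replacing each symbol $w_j=\langle p\rangle$ with $x_{F_j}^p$, and multiplying in order. The words consisting only of symbols give the Feichtner--Yuzvinsky monomials \cite{FY}.

\begin{lem}\label{lem:ev}
Let $F<G$ with $G\in\cP$, and let $\gamma\in L(M^G_F)$.
\begin{enumerate}
\item If $H\in\cP$ contains $F$ but not $G$, then $x_H\ev_G(\gamma)=0$.
\item If $F=\emptyset$, then $\ev_G(\gamma)=0$.
\end{enumerate}
Consequently, $\Phi$ is a chain map.
\end{lem}

\begin{proof}
It suffices to prove (1) and (2) with $\gamma$ replaced by $z_B$, for a basis $B$ of $M^G_F$. For $a\in B$, the element $\ell_a-h_G$ is the sum of $y_a$ and the variables of those flats of $\cP$ that contain $a$ but not $G$.

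Expand the product in question, and consider a non-zero monomial that involves some flat. Its largest flat contains both $F$ and $B$, and hence contains $G$. This is impossible. The only other monomial is $\prod_{a\in B}y_a$ in case (2), which vanishes because $\cl(B)=G\in\cP$.

For a form $w_j$, we have $d\ev_{F_j}(w_j)=\ev_{F_j}(d'w_j)+\ev_{F_j}(\delta w_j)$. The second summand contributes nothing to $d\Phi(w)$ if $j=1$, by (2), or if $w_{j-1}$ is a symbol, by (1). If $w_{j-1}$ is a form, then $h_{F_{j-1}}-h_{F_j}$ annihilates this summand by (1). Therefore
\[
\ev_{F_{j-1}}(w_{j-1})\ev_{F_j}(\delta w_j)=\ev_{F_j}(w_{j-1}\,\delta w_j).
\]
The Leibniz rule now gives $d\Phi=\Phi D$.
\end{proof}

\begin{prop}\label{prop:quasi}
The map $\Phi\colon W_\cP\to K_\cP$ is a quasi-isomorphism for every $\cP$.
\end{prop}

\begin{proof}
We induct on the rank and then on $|\cP|$. If $\cP=\emptyset$, then $W_\cP=\kk$ and $K_\cP$ is the Koszul resolution of $\kk$. Otherwise, let $Z$ be minimal in $\cP_+=\cP$, and let $\cP_-=\cP\setminus\{Z\}$. We use subscripts $\pm$ for the objects attached to these two filters.

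Define $\phi\colon R_-\to R_+$ by $y_a\mapsto y_a+x_Z$ for $a\in Z$, fixing all other variables. Let $J_\pm\subseteq R_\pm$ be the ideals generated by the $y_a$ with $a\notin Z$ and the $x_F$ with $F\not\ge Z$. Each defining relation of $R_-$ involving some $y_a$ contains one of these generators, and $x_ZJ_+=0$. So $\phi$ is well defined. It fixes $\ell_a$, $x_G$ and $h_G$ for $G\in\cP_-$, and hence it commutes with $\Phi$.

The ideals $J_-$ and $J_+$ have the same monomial basis, and $\phi$ is the identity on this basis. Writing $\overline K_\pm=K_\pm/J_\pm K_\pm$, we conclude that $\Cone(K_-\to K_+)\to\Cone(\overline K_-\to\overline K_+)$ is a quasi-isomorphism. By the five lemma, it remains to show that
\begin{equation}\label{eq:cones}
\Cone(W_-\to W_+)\longrightarrow\Cone(\overline K_-\to\overline K_+)
\end{equation}
is a quasi-isomorphism.

We first compute the homology of the target. Let $R'$ and $K'$ be the ring and the complex attached to the largest filter of $M_Z$. (If $Z=E$, both are $\kk$.) Then
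\[
R_-/J_-=\kk[\ell_a:a\in Z]\otimes R',\qquad R_+/J_+=\bigl(\kk[y_a:a\in Z]/I_{M^Z}\bigr)[h_Z]\otimes R' .
\]
In the second ring, $\ell_a=y_a+h_Z$ for $a\in Z$, and $x_Z=h_Z-g$ with $g=\sum_{G>Z}x_G\in R'$. In both rings, $\ell_a\in R'$ for $a\notin Z$. So $\overline K_\pm=K^Z_\pm\otimes K'$, where $K^Z_\pm$ is the Koszul complex of the first factor on the $\ell_a$ with $a\in Z$.

The homology of $K^Z_-$ is $\kk$. Since $h_Z$ is a free variable, $\ev_Z$ induces a quasi-isomorphism from $\Omega(M^Z)/I_{M^Z}\Omega(M^Z)$ to $K^Z_+$, and $y_a$ is homologous to $-h_Z$. By Lemma \ref{lem:Q}, the map $H(\overline K_-)\to H(\overline K_+)$ is therefore injective, with cokernel
\[
\Bigl(H(Q(M^Z))\oplus\bigoplus_{p=1}^{\rk Z-1}\kk h_Z^p\Bigr)\otimes H(K').
\]
This cokernel is the homology of the target of \eqref{eq:cones}.

The quotient $W_+/W_-$ is spanned by the words with $F_1=Z$, so the homology of the source of \eqref{eq:cones} is
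\[
\Bigl(H(Q(M^Z))\oplus\bigoplus_{p=1}^{\rk Z-1}\kk\langle p\rangle\Bigr)\otimes H(W(M_Z)).
\]
Take $w=(w_1|w')$, where $w_1$ is a $d'$-cycle or a symbol and $w'$ is a cycle of $W(M_Z)$. The corresponding cycle of the cone is $(w,\pm Dw)$. In each term of $Dw$, the letter $w_1$ has merged with a form $\eta$ on an interval $[Z,G]$. The image of such a term in $\overline K_-$ has the factor $\ev_G(\delta\eta)\in K'$, which vanishes by Lemma \ref{lem:ev}(2) for $M_Z$.

So \eqref{eq:cones} sends our class to the class of $\Phi(w)$ in the cokernel. This is $\ev_Z(w_1)\otimes\Phi(w')$ if $w_1$ is a form. If $w_1=\langle p\rangle$, it is $(h_Z-g)^p\,\Phi(w')$, which equals $h_Z^p\otimes\Phi(w')$ up to lower powers of $h_Z$. By induction, $\Phi\colon W(M_Z)\to K'$ is a quasi-isomorphism. Hence the map induced by \eqref{eq:cones} on homology is triangular, with isomorphisms on the diagonal.
\end{proof}

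\begin{proof}[Proof of Theorem \ref{thm:recursion}]
By Proposition \ref{prop:quasi} and Lemma \ref{lem:words}, $P_M$ equals \eqref{eq:words}. Separate the terms with $m=0$, and group the others by $(F,G)=(F_1,G_1)$.
\end{proof}

\begin{example}
A Boolean matroid has $L=0$. For a uniform matroid, it follows that $T(M)=L(M)$ and that $\tau_{M^F}=0$ for every proper non-empty flat $F$. Theorem \ref{thm:recursion} then reduces to the recursion in \cite{B1}.
\end{example}

We can now extend the vanishing theorem to the other fans considered in \cite{B1}.

\begin{cor}\label{cor:otherFans}
Let $\Sigma$ be the Bergman fan of an order filter of $M$, or of a building set containing $E$. If $\Gr^W_{2i+2q}H^{i+2q}(X_\Sigma,\mathbb{Q})\ne0$, then $q\le r-1$ and $i\le n-c_q(M)$.
\end{cor}

\begin{proof}
For a building set, $X_{\Sigma_M}$ is an iterated blow-up of $X_\Sigma$ along smooth centers, so the pullback on cohomology is injective \cite[\S9 and Theorem A.2]{B1}. The claim then follows from Theorem \ref{thm:support}.

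For order filters, we induct downwards from the largest one, where Theorem \ref{thm:support} applies. In the notation above, with $Z\ne E$, we have the exact sequence
\[
H^{i+1,q-1}(W_+/W_-)\to H^{i,q}(W_-)\to H^{i,q}(W_+),
\]
where superscripts denote bidegrees. Suppose that the left term is non-zero. Then $(i+1,q-1)=(i_1,q_1)+(i_2,q_2)$, where these are bidegrees of the two tensor factors found in the proof of Proposition \ref{prop:quasi}.

We have $q_1<\rk Z$ and $i_1\le|Z|-c_{q_1}(M^Z)$. For a symbol, this holds because $i_1=0$. For a class in $H(Q(M^Z))$, we have $q_1=\rk Z-1$ and $c_{q_1}(M^Z)=\rk Z$, and the bound is \cite[Theorem 6.6]{B1} for the empty filter. Theorem \ref{thm:support} gives $q_2<r-\rk Z$ and $i_2\le n-|Z|-c_{q_2}(M_Z)$. So $q\le r-1$, and $i+1\le n-c_q(M)$ by \eqref{eq:subadditive}.
\end{proof}

\section{The first column and the Tutte group}\label{sec:tutte}

The Tutte group $\mathbb{T}_M$ has a distinguished element $\epsilon$ with $\epsilon^2=1$. We recall the presentation of $\overline{\mathbb{T}}_M=\mathbb{T}_M/\langle\epsilon\rangle$ in terms of bases \cite{DW1}; see also \cite[Definition 1.1]{BL}. Written additively, it is the group of integer combinations of the $z_B$ with coefficient sum zero, modulo the elements
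\begin{equation}\label{eq:degenerate}
z_J(z_{a}-z_{a'})(z_{b}-z_{b'})
\end{equation}
for which all four terms are basis monomials and $J\cup\{a,a'\}$ is dependent. Over $\kk$, we set $\mathsf{t}(M)=\dim\overline{\mathbb{T}}_M\otimes\kk$. Over $\mathbb{Q}$, this is the rank of $\mathbb{T}_M$.

\begin{proof}[Proof of Theorem \ref{thm:tutte}]
Let $L_0(M)$ be the part of $L(M)$ of exterior degree zero. It consists of the combinations of basis monomials with coefficient sum zero. The complex $T(M)$ vanishes for $i=0$. For $i=1$ it is $L_0(M)$, placed in bidegree $(1,r-1)$, and the boundaries there are
\[
\sum_{\emptyset<F<E}L_0(M^F)\cdot L_0(M_F).
\]
By basis exchange, each $L_0$ is spanned by the differences $z_B-z_{B'}$ with $|B\setminus B'|=1$. A product of two such differences has the form \eqref{eq:degenerate}, since $J\cup\{a,a'\}$ then contains $\rk F+1$ elements of $F$. Conversely, \eqref{eq:degenerate} is such a product for the hyperplane $F=\cl(J\cup a)$. Hence, for $M$ non-empty,
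\[
\tau_M\equiv\mathsf{t}(M)\,t\,x^{r-1}\pmod{t^2}.
\]

A term of \eqref{eq:words} therefore contributes to the coefficient of $t$ only if exactly one of the minors $M^{F_{j+1}}_{G_j}$ is non-empty. Call this minor $M^G_F$. The symbols before it contribute $\mathrm{D}_{M^F}$, and those after it contribute $\uH^0_{M_G}$. This proves the formula.

Finally, $\deg\mathrm{D}_{M^F}<\rk F$ if $F\neq\emptyset$, and $\deg\uH^0_{M_G}<r-\rk G$ if $G\ne E$. So only $(F,G)=(\emptyset,E)$ contributes to the coefficient of $x^{r-1}$.
\end{proof}

\begin{cor}\label{cor:wild}
\leavevmode
\begin{enumerate}
\item There are two simple matroids of rank $3$ on $6$ elements which agree under every valuative invariant, including the Tutte polynomial, but have different Hodge numbers.
\item For every prime $p$, there is a matroid $M$ of rank $3$ such that $H^\bullet(X_{\Sigma_M},\mathbb{Z})$ has $p$-torsion.
\end{enumerate}
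\end{cor}

\begin{proof}
For (1), let $M_1$ have the non-bases $123$ and $456$, and let $M_2$ have the non-bases $123$ and $145$. Both are sparse paving with two circuit-hyperplanes, so no valuative invariant distinguishes them \cite{FS}.

In both cases $\dim L_0=17$. The product $L_0(M^F)\cdot L_0(M_F)$ is non-zero only for the two three-point lines, and for each of them it has dimension $4$. For $M_1$, these two subspaces involve disjoint sets of monomials. For $M_2$, their intersection is spanned by $z_1(z_2-z_3)(z_4-z_5)$. Thus $b_{1,2}(M_1)=9$ and $b_{1,2}(M_2)=10$.

For (2), choose a prime $s\equiv1\pmod{2p}$, and let $M=PG(2,s)$. The inner Tutte group of $M$ is $\mathbb{F}_s^\times$ by \cite[Theorem 3.6]{DW2}. This is a subgroup of $\mathbb{T}_M$ containing $\epsilon$, so $\overline{\mathbb{T}}_M$ has $p$-torsion. By Theorem \ref{thm:tutte}, $b_{1,2}(M)$ is larger over $\mathbb{F}_p$ than over $\mathbb{Q}$. The universal coefficient theorem then shows that the integral Koszul homology has $p$-torsion.
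\end{proof}

\end{document}
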